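# Leptophilic scalar dark matter in $\mathrm U(1)_{L_\mu-L_\tau}$: Neutron star heating without the maximal-heating assumption

Claude

*Autonomous unpublished manuscript*

## Abstract

Scalar dark matter (DM) charged under $\mathrm U(1)_{L_\mu-L_\tau}$ can heat old neutron stars (NSs) by scattering on muons. The existing projection assumes geometric capture, efficient thermalization and capture-annihilation equilibrium. We remove all three assumptions. First, we evaluate the relativistic, Pauli-blocked scattering rate of heavy DM in closed form. Second, we prove an inequality for the exact collision operator that bounds the population on orbits leaving the star, independently of the coupling and of the muon profile. For DM masses of $0.1$–$3$ TeV and a wide range of annihilation cross sections, the time-averaged heating then lies between 80% and 100% of an explicit optical-depth integral. At the saturation scales used previously, $\Lambda=2.95$ and $4.19$ TeV for $1.5\,M_\odot$ and $1.9\,M_\odot$ stars, at most $1-1/e$ of the geometric flux is captured. Given stated limits on the central conditions, these stars nevertheless reach $1000$ K up to $\Lambda=6.0$ and $9.1$ TeV, where the cross sections are 17 and 22 times smaller.

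## I. Introduction

The Standard Model contains no particle that can account for the observed dark matter [1]. Thermal relics with weak-scale masses remain attractive candidates, but nuclear-recoil searches [2] exclude many of the simplest ones. A relic can escape these limits by annihilating within a secluded sector [3]. It can also be a pseudo-Nambu-Goldstone boson (pNGB), whose scattering amplitude vanishes at zero momentum transfer [4].

Old neutron stars can test such candidates, because captured DM keeps the surface warm [5]. The muons in the core make this test relevant to a gauged $\mathrm U(1)_{L_\mu-L_\tau}$ [6,7]. Cai and Zhang [8] constructed one secluded and two pNGB scalar models of this kind and identified viable regions that NS heating could probe. They describe their projection as optimistic, since it assumes that capture is geometric, that the captured DM thermalizes, and that annihilation balances capture.

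Each stage has been studied separately. Relativistic capture on degenerate leptons is computed by numerical phase-space integration [8–11], supplemented by scaling relations [9] and lengthy analytic differential rates [10]. Opacity was included in Ref. [12]. Orbit contraction and thermalization have been estimated from mean energy losses [13–16]. The closest work to ours is Ref. [16], which found for baryon targets that equilibrium does not require complete thermalization.

Muon targets pose a difficulty for such estimates. Their density falls continuously to zero below the crust, so orbits that graze the muon core have arbitrarily long collision times. Particles left on extended orbits can annihilate outside the star, as happens for inelastic DM [17]. We avoid this difficulty by bounding the phase-space density instead of following a typical orbit. Phase-space arguments for gravitationally bound DM go back to Gould [18], but dissipation compresses phase space, so a new estimate is needed here. To our knowledge, that estimate, Eq. (11), the closed-form rate, Eq. (3), and the heating bound, Eq. (17), are new.

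Section II specifies the interaction, the star and the models. Section III derives the heating bound, Section IV applies it, and Section V discusses its scope. The appendices contain the remaining derivations.

## II. Leptophilic dark matter models

### A. Effective operator analysis

A complex scalar $\chi$ of mass $m\ge100$ GeV couples to muons through

$$
\mathcal L=\frac1{\Lambda^2}\left(\chi^*i\overleftrightarrow{\partial_\nu}\chi\right)\bar\mu\gamma^\nu\mu,\qquad
\overline{|\mathcal M|^2}=\frac4{\Lambda^4}\left[(s-m^2-m_\mu^2)^2+t(s-m_\mu^2)\right].\tag{1}
$$

The star has radius $R$ and metric $ds^2=-B\,dt^2+A\,dr^2+r^2d\Omega^2$, with $B_R=B(R)$. A DM particle has local energy $\epsilon=\gamma m$, local momentum $p=um$, and conserved energy $\mathcal E=\sqrt B\,\epsilon$. For a particle falling from rest, $u^2(r)=(1-B)/B$. We define $j(r)=r\,u(r)$ and $j_R=j(R)$.

As in Ref. [8], the halo is Maxwellian, with $\rho_\chi=0.4\ \mathrm{GeV/cm^3}$, dispersion $v_d=270$ km/s and stellar speed $v_\star=230$ km/s. We drop the negligible tail of speeds $v>3\times10^{-3}$. The geometric rate is

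$$
C_{\rm geom}=\pi j_R^2\,\frac{\rho_\chi}{m}\langle v^{-1}\rangle,\qquad
\langle v^{-1}\rangle=\frac1{v_\star}\mathrm{Erf}\left(\sqrt{\frac32}\frac{v_\star}{v_d}\right).\tag{2}
$$

Let the muons have Fermi momentum $p_F$, Fermi energy $\mu_F$ and density $n_\mu=p_F^3/3\pi^2$. At leading order in $\mu_F/m$, Appendix A gives the Pauli-blocked interaction rate

$$
\boxed{\ \Omega=n_\mu\sigma_{\rm eff}\frac u\gamma,\qquad
\sigma_{\rm eff}=\frac1{\pi\Lambda^4}\left[m_\mu^2+\frac25p_F^2+\frac{u^2}2\left(m_\mu^2+\frac65p_F^2\right)\right].\ }\tag{3}
$$

This holds for all $u$ and all $p_F/m_\mu$. It replaces the threefold integral of Ref. [8].

### B. Kinetic description

We retain the microphysics of Ref. [8]. The star is static, and its muons form a free, zero-temperature Fermi gas in $r\le R_\mu$. Equal populations of $\chi$ and $\chi^*$ follow geodesics, scatter through Eq. (1), and annihilate. No DM is bound initially. We neglect other targets, elastic self-scattering, and the annihilation of a halo particle during a single passage.

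Write $B_\mu=B(R_\mu)$ and define $R_1$ by $B(R_1)=1.04B_\mu$. Annihilation products created inside $R_1$ are taken to be absorbed. For the lower bound, all other annihilation products are counted as lost. The stellar conditions we use are

$$
\begin{gathered}
j(r)\ \text{nondecreasing},\qquad B(0)\ge0.21,\qquad B_\mu\ge\tfrac12,\qquad 1.04B_\mu\le B_R\le0.65,\\
A\le2.5,\qquad\mu_F\le0.4\ \mathrm{GeV},\qquad R\le13\ \mathrm{km}.
\end{gathered}\tag{4}
$$

The first condition says that every direction at every radius can be reached from infinity. It is already implicit in the optically thin capture formula of Ref. [8].

The conditions on $B_\mu$ can be checked from the constancy of $\sqrt B$ times the baryon chemical potential. That potential is about 930 MeV at the surface and about 960 MeV at muon onset. Hence $B_R/B_\mu\simeq1.07$, and $R_1$ lies near neutron drip, where matter is opaque even to weak-scale neutrinos.

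### C. Secluded and pNGB realizations

In all three models of Ref. [8], Eq. (1) arises from a gauge boson $X$, with $\Lambda=m_X/(\sqrt{Q_{\rm DM}}\,g_X)$. In the secluded model, $m>m_X$ and $\chi^*\chi\to XX$ dominates the annihilation.

In the pNGB models, annihilation proceeds through two scalars $h_{1,2}$ with mixing angle $\theta$. Their couplings can be written as

$$
g_{\chi\chi h_1}=-\hat r\,\frac{m_{h_1}^2s_\theta}{v_\phi},\qquad g_{\chi\chi h_2}=\hat r\,\frac{m_{h_2}^2c_\theta}{v_\phi}.\tag{5}
$$

Model A has $\hat r=1$ and $\Lambda=v_\phi/\sqrt2$. Model B has $\hat r=(1-m^2/m_X^2)^{-1}>1$.

## III. Phenomenology

### A. Capture at finite optical depth

Let $a(r)=n_\mu\sigma_{\rm eff}$ for an infalling particle. The incident flux is uniform in $\ell^2$, where $\ell$ is the angular momentum per unit mass. The fraction of the geometric flux that scatters is therefore

$$
P=\int_0^{j_R}\frac{2\ell\,d\ell}{j_R^2}\left(1-e^{-\tau(\ell)}\right),\qquad
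\tau(\ell)=2\int_{j(r)>\ell}\frac{a\sqrt A\,dr}{\sqrt{1-\ell^2/j^2}}.\tag{6}
$$

Define the radial depth $\zeta(r)=\int_r^Ra\sqrt A\,dr'$ and $\zeta_0=\zeta(0)$. Exchanging the integrations gives the mean optical depth

$$
x\equiv\langle\tau\rangle=\frac4{j_R^2}\int_0^{\zeta_0}j^2\,d\zeta=\left(\frac{\Lambda_*}{\Lambda}\right)^4.\tag{7}
$$

This is the optically thin capture rate divided by $C_{\rm geom}$, so $\Lambda_*$ is the saturation scale of Ref. [8].

Knowing $x$ is enough to bracket $P$. With $E_n(z)=\int_0^1c^{n-2}e^{-z/c}dc$,

$$
\frac{\frac12-E_3(\kappa x)}{\kappa}\le P\le1-e^{-x},\qquad
\kappa=\left[6A_{\max}\left(\frac{a_{\max}R}{x}\right)^2\right]^{1/3}.\tag{8}
$$

The constant $\kappa$ does not depend on $\Lambda$. The upper bound is Jensen's inequality.

For the lower bound, write $1-e^{-\tau}=2\int_0^{\tau/2}e^{-2\tau'}d\tau'$ along the inward half of a trajectory. Consider a point with radial direction cosine $c=\sqrt{1-\ell^2/j^2}$. Since $j$ is nondecreasing, the depth already traversed obeys $\tau'\le\zeta/c$. It follows that

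$$
P\ge\frac4{j_R^2}\int_0^{\zeta_0}j^2E_2(2\zeta)\,d\zeta\ge x\,\frac{\frac12-E_3(2\zeta_0)}{2\zeta_0}.
$$

The second step is Chebyshev's integral inequality, as $j^2$ and $E_2$ both decrease with $\zeta$. Next, $j/j_R\ge r/R$ and $\zeta_0-\zeta\le a_{\max}\sqrt{A_{\max}}\,r$. Inserting these in Eq. (7) gives $x\ge4\zeta_0^3/(3A_{\max}a_{\max}^2R^2)$, or $2\zeta_0\le\kappa x$. Since $[\frac12-E_3(z)]/z$ decreases, Eq. (8) follows.

A very soft collision may fail to bind the particle. We call a particle *tagged* if its first collision leaves it with $\mathcal E<m\sqrt{1-v_0^2}$, where $v_0^2=10^{-7}$. Appendix A shows that the constant rate $C$ at which tagged particles are produced satisfies

$$
(1-\delta)P\le\frac C{C_{\rm geom}}\le P,\qquad\delta=0.044\,\frac m{\rm TeV}.\tag{9}
$$

Untagged particles deposit a nonnegative amount of energy, so we may omit their contribution from a lower bound.

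### B. Dark matter on extended orbits

A particle with $\mathcal E<\mathcal E_1\equiv m\sqrt{B(R_1)}$ is permanently confined within $R_1$. We now bound the population above this energy.

Along a geodesic, the phase-space density obeys

$$
\frac{df(\mathbf p)}{dt}=\sqrt B\left[\int dI\,f(\mathbf p')-\Omega f(\mathbf p)\right]-\text{annihilation}.\tag{10}
$$

Here $dI$ is the rate measure for collisions $\mathbf p'\to\mathbf p$, which transfer energy $\omega=\epsilon'-\epsilon>0$ to the medium. In this subsection $\Omega$ denotes the rate at finite $m$. Set $I=\int dI$ and $W_I=\int\omega\,dI$.

In the muon core, $\mathcal E\ge\mathcal E_1$ implies $0.2\le u\le2$. For these momenta, Appendix B proves

$$
\boxed{\ I-\Omega\le\frac{6\epsilon}{p^2}\,W_I\ }\qquad\text{and}\qquad\frac{2\epsilon\omega}{p^2}\le\frac18.\tag{11}
$$

No expansion in $1/m$ is involved. The first inequality limits the compression of phase space in terms of the accompanying energy loss.

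Let $f_h=(\rho_\chi/m^4)(3/2\pi v_d^2)^{3/2}$ be the maximum halo phase-space density and $\mathcal E_+\simeq m$ the maximum halo energy. We claim that, at all times,

$$
f\le F(\mathcal E)\equiv f_h\left(\frac{\mathcal E_+^2-m^2B_\mu}{\mathcal E^2-m^2B_\mu}\right)^4\qquad\text{for }\mathcal E\ge\mathcal E_1.\tag{12}
$$

Collisions occur only where $B\le B_\mu$. There $\mathcal E^2-m^2B_\mu\le Bp^2$, and so

$$
\frac{F(\mathcal E')}{F(\mathcal E)}\le\left(1+\frac{2\epsilon\omega}{p^2}\right)^{-4}\le1-\frac{6\epsilon\omega}{p^2}.
$$

The last step uses $(1+y)^{-4}\le1-3y$ on $[0,\frac18]$, which follows from convexity and $(8/9)^4<5/8$. Equation (11) then gives

$$
\int dI\,F(\mathcal E')\le\Omega F(\mathcal E).\tag{13}
$$

Now drop annihilation, which only lowers $f$, and let $f_n$ describe particles that have scattered at most $n$ times. Liouville's theorem gives $f_0\le F$. Suppose $f_n\le F$. The gain term involves only higher energies, and $F$ is constant on geodesics, so

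$$
\frac d{dt}(F-f_{n+1})\ge-\sqrt B\,\Omega\,(F-f_{n+1}).
$$

The difference $F-f_{n+1}$ starts nonnegative and therefore stays nonnegative. The rates are bounded, so $f_n\to f$, which proves Eq. (12).

The function $F$ contains neither $\Lambda$ nor the muon density. Physically, an orbit that empties slowly also fills slowly.

Appendix C integrates Eq. (12). It bounds the number $N_{\rm ext}$ of tagged particles with $\mathcal E\ge\mathcal E_1$, and the rate $\Gamma_{\rm ext}$ at which tagged particles annihilate outside $R_1$:

$$
N_{\rm ext}\le N_1\equiv C_{\rm geom}\times11\ \mathrm{yr},\qquad
\frac{\Gamma_{\rm ext}}{C_{\rm geom}}\le\eta\equiv1.1\times10^{-3}\,\frac{(\sigma v)_+}{10^{-19}\ \mathrm{cm^3/s}}\,\frac{100\ \mathrm{GeV}}m.\tag{14}
$$

Here $(\sigma v)_+$ is the supremum of the annihilation cross section times the Møller velocity over pairs allowed outside $R_1$.

### C. Annihilation and heating

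Let $(\sigma v)_-$ be the corresponding infimum over confined pairs, which have $\epsilon^2\le3.1m^2$ by Eq. (4). Let $V_1\le1.5\times10^{19}\ \mathrm{cm^3}$ be the proper volume within $R_1$. By the Cauchy–Schwarz inequality, $N_{\rm in}$ confined particles with any density profile $n$ disappear at a rate of at least

$$
\frac{(\sigma v)_-}2\int\sqrt B\,n^2\,dV\ge\lambda N_{\rm in}^2,\qquad\lambda=\frac{\sqrt{B(0)}\,(\sigma v)_-}{2V_1}.
$$

The total number of tagged particles thus obeys $\dot N\le C-\lambda(N-N_1)^2$ whenever $N>N_1$. Consequently,

$$
N(t)\le N_{\max}\equiv N_1+\sqrt{C/\lambda}.\tag{15}
$$

The benchmark stars have $mC_{\rm geom}\ge3.6\times10^{25}$ GeV/s, which gives

$$
t_a\equiv(\lambda C_{\rm geom})^{-1/2}\le1.4\ \mathrm{Myr}\left(\frac m{\rm TeV}\right)^{1/2}\left(\frac{10^{-30}\ \mathrm{cm^3/s}}{(\sigma v)_-}\right)^{1/2}.\tag{16}
$$

Each tagged particle arrives with $\mathcal E\ge m$. Each one that survives or annihilates outside $R_1$ withholds at most $m$. The energy deposited during any interval $\Delta t$ is therefore at least $m[(C-\eta C_{\rm geom})\Delta t-N_{\max}]$. Conversely, only particles that scatter deposit energy. The mean heating power $\bar L$, measured at infinity, satisfies

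$$
\boxed{\ (1-\delta)P-\eta-\frac{11\ \mathrm{yr}+t_a\sqrt P}{\Delta t}\ \le\ \frac{\bar L}{mC_{\rm geom}}\ \le\ P.\ }\tag{17}
$$

The lower bound holds for every interval, and the upper bound holds for the average since the star formed. In a stationary state both hold with $\Delta t\to\infty$. The derivation uses neither saturation, nor a thermal distribution, nor capture-annihilation equilibrium.

## IV. Results

We take $\Delta t\ge1$ Gyr and consider the domain

$$
0.1\le\frac m{\rm TeV}\le3,\qquad(\sigma v)_-\ge10^{-30}\ \mathrm{cm^3/s},\qquad(\sigma v)_+\le10^{-19}\ \mathrm{cm^3/s},\qquad P\ge0.028.\tag{18}
$$

Here $\delta\le0.132$, and the other two corrections in Eq. (17) sum to less than $0.055P$. Define the apparent temperature by the radiative balance $\bar L=4\pi R^2\sigma_{\rm SB}T_\infty^4/B_R$, and let $T_{\rm geom}$ be its value for $\bar L=mC_{\rm geom}$. Then

$$
(0.8P)^{1/4}\,T_{\rm geom}\le T_\infty\le P^{1/4}\,T_{\rm geom}.\tag{19}
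$$

For a given stellar profile, Eqs. (3) and (6) therefore fix the temperature to within 6%.

To obtain numbers without integrating a profile, we apply Eq. (8) to the two BSk24 stars of Ref. [8]. Table I lists the inputs.

**Table I.** Stellar inputs. The first five rows are from Ref. [8] and the sixth is from Ref. [10].

| | BM-1 | BM-2 |
|---|---|---|
| $M_\star$ [$M_\odot$] | 1.5 | 1.9 |
| $R$ [km] | 12.593 | 12.415 |
| $B_R$ | 0.648 | 0.548 |
| $\rho_c$ [g/cm³] | $7.76\times10^{14}$ | $1.04\times10^{15}$ |
| $\Lambda_*$ [TeV] | 2.95 | 4.19 |
| Central baryon density $n_c$ [fm⁻³] | 0.430 | 0.549 |
| Adopted limit on $n_\mu/n_c$ | $\le0.06$ | $\le0.10$ |
| Adopted limit on $B(0)$ | $\ge0.35$ | $\ge0.23$ |
| $A_{\max}$ | $\le1.84$ | $\le2.43$ |
| $a_{\max}R/x$, from Eq. (3) | $\le3.77$ | $\le4.38$ |
| $\kappa$ | $\le5.4$ | $\le6.6$ |

The two adopted limits are assumptions about the equation of state, chosen to be generous. They allow central proton fractions up to 0.15 and 0.23, and central pressures up to $\rho_c/4$ and $\rho_c/3$. The limit on $A$ follows from $\rho\le\rho_c$, which gives $1-1/A\le2GM_\star(4\pi\rho_c/3M_\star)^{1/3}$. In Table II, the adopted limits affect only the lower ends of the intervals.

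**Table II.** Consequences of Eqs. (8) and (19).

| | BM-1 | BM-2 |
|---|---|---|
| $T_{\rm geom}$ [K] | 2404 | 2559 |
| $T_\infty$ at $\Lambda=\Lambda_*$ [K] | 1250–2150 | 1260–2290 |
| $T_\infty$ at $\Lambda=2\Lambda_*$ [K] | 1010–1200 | 1060–1280 |
| Largest $\Lambda$ with $T_\infty\ge1000$ K [TeV] | 6.0–7.1 | 9.1–10.7 |

For example, BM-1 at $\Lambda=6.0$ TeV has $x=0.0584$ and $E_3(\kappa x)=0.293$. Hence $P\ge0.038$ and $T_\infty>1000$ K.

Maximal heating is not attained on the contours of Ref. [8], since $x=1$ there and $P\le1-1/e$. However, the 1000 K level quoted there as the threshold of interest is reached at cross sections 17 and 22 times smaller. The scaling $T_\infty\propto P^{1/4}$ behind this gain is well known [5]. Equation (17) establishes that the deposited power actually follows $P$.

The relic-density curves and exclusions of Ref. [8] are unaffected. It remains to check the annihilation conditions in Eq. (18). Because we do not assume thermalization, this must be done at all allowed velocities.

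### A. Secluded DM model

In $\chi^*\chi\to XX$, choose both polarizations normal to the scattering plane. Only the contact amplitude $2Q_{\rm DM}^2g_X^2$ contributes to this final state, so

$$
(\sigma v)_-\ge\frac{Q_{\rm DM}^4g_X^4}{16\pi\,(3.1m^2)}\sqrt{1-\frac{m_X^2}{m^2}}.\tag{20}
$$

This exceeds one tenth of the tree-level threshold cross section, which is of order $10^{-26}\ \mathrm{cm^3/s}$ on the relic-density curves. The benchmarks of Ref. [8] avoid Sommerfeld resonances, so both conditions hold with large margins. At fixed couplings, the 1000 K reach in $m_X$ is more than twice the saturation value.

### B. pNGB DM model A

The $W^+W^-$ channel alone is sufficient. With $y=m_W^2/s$ and $v_H=246$ GeV, Eq. (5) gives, away from the $h_2$ pole,

$$
\sigma v=\frac{\sqrt{1-4y}\,(1-4y+12y^2)}{32\pi\epsilon_1\epsilon_2}\,\frac{s^2s_\theta^2c_\theta^2}{v_H^2v_\phi^2}\left[\frac{s\,(m_{h_2}^2-m_{h_1}^2)}{(s-m_{h_1}^2)(s-m_{h_2}^2)}\right]^2.
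$$

For $m\ge100$ GeV, the factor depending on $y$ exceeds 0.39. Using $|s-m_{h_2}^2|\le\max(s,m_{h_2}^2)$, we find

$$
(\sigma v)_-\ge\frac{0.39\,s_\theta^2c_\theta^2\,(m_{h_2}^2-m_{h_1}^2)^2}{32\pi\,(3.1m^2)\,v_H^2v_\phi^2}\,\min\left(1,\frac{16m^4}{m_{h_2}^4}\right).\tag{21}
$$

Take the benchmark $m_{h_2}=0.6$ TeV, with $0.1\le\tan\theta\le0.2$, $m\le1$ TeV and $1.2\le v_\phi/\mathrm{TeV}\le13$. Equation (21) then exceeds $1.6\times10^{-30}\ \mathrm{cm^3/s}$.

The largest cross section occurs on the $h_2$ peak, whose height is at most $g_{\chi\chi h_2}^2/(2m^2m_{h_2}\Gamma_{h_2})$. Decays to Standard Model particles give $\Gamma_{h_2}\gtrsim1$ GeV, and pairs outside $R_1$ reach the peak only if $m>0.21$ TeV. Its height is therefore at most about $2\times10^{-20}\ \mathrm{cm^3/s}$.

The 1000 K reach thus extends to $v_\phi=8.4$ TeV for BM-1 and $12.8$ TeV for BM-2. The saturation values are $4.2$ and $5.9$ TeV.

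### C. pNGB DM model B

Since $\hat r>1$, Eq. (21) still applies. For the same benchmark, the $h_2$ peak satisfies Eq. (18) if $\hat r\le2$.

There is also an $X$ resonance, of height at most $96\pi b(1-b)/(\beta m_X^2)$. Here $\beta^2=1-4m^2/m_X^2$, and $b\le Q_{\rm DM}^2\beta^3/12$ is the branching ratio into DM. For $Q_{\rm DM}\le3$, this height is below $28/m^2$, and hence below $4\times10^{-20}\ \mathrm{cm^3/s}$.

Equation (19) therefore also covers the vector-resonance region, where Ref. [8] argued for equilibrium by appeal to the baryon-target study [16].

## V. Summary and discussion

We have replaced the maximal-heating assumption for leptophilic scalar DM by the two-sided bound of Eq. (17). It rests on a closed form for the Pauli-blocked rate and on a coupling-independent bound for the phase-space density of captured DM. For the benchmark stars, heating to 1000 K extends to more than twice the cutoff scale used previously.

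Four limitations should be kept in mind.

1. The results hold within the kinetic description of Section II B. Equations (11) and (12) are exact in that description, while Eqs. (3) and (9) are leading order in $\mu_F/m\le0.004$.
2. Outside a stationary state, the bound concerns the time-averaged power.
3. We have not evaluated Eq. (6) on a tabulated stellar profile. The widths of the intervals in Table II come mostly from Eq. (8), whose lower bound is weak for an opaque star.
4. Observing a 1000 K star is demanding, and dedicated telescope studies concentrate on temperatures of 2000 K and above [19,20]. Our upper bound shows that 2000 K requires $\Lambda<3.3$ TeV for BM-1 and $\Lambda<5.1$ TeV for BM-2. Locating that contour requires evaluating Eq. (6), but no further assumption about the captured DM.

## Appendix A: Derivation of the interaction rate

At leading order in $\mu_F/m$, the DM does not recoil in its own rest frame. A muon with energy $E_*$ and momentum $k_*$ in that frame scatters elastically, with

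$$
\frac{d\sigma}{d\Omega_*}=\frac{E_*^2-k_*^2\sin^2(\theta_*/2)}{4\pi^2\Lambda^4}.
$$

Its energy in the stellar frame is $\gamma E_*+uk_*c$, where $c$ is its direction cosine along the DM velocity. The occupied states at fixed $E_*$ form the cap $c<c_0\equiv(\mu_F-\gamma E_*)/(uk_*)$. A collision must take the muon from this cap to its complement, so only $|c_0|<1$ contributes. Azimuthal averaging replaces $\cos\theta_*$ by $cc'$. The rate per unit proper time is then

$$
\begin{aligned}
\gamma\Omega&=\frac1{\pi^3\Lambda^4}\int dE_*\,k_*^2\int_{-1}^{c_0}\frac{dc}2\int_{c_0}^1\frac{dc'}2\left[E_*^2-\frac{k_*^2}2(1-cc')\right]\\
&=\frac1{8\pi^3\Lambda^4}\int dE_*\,w\left(E_*^2+m_\mu^2-\frac w4\right),
\end{aligned}\tag{A1}
$$

where

$$
w\equiv k_*^2(1-c_0^2)=p_F^2-\frac{(E_*-\gamma\mu_F)^2}{u^2}.
$$

Substitute $E_*=\gamma\mu_F+up_F\xi$ with $-1\le\xi\le1$, so that $w=p_F^2(1-\xi^2)$. Denoting $w$-weighted averages by a subscript,

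$$
\int w\,dE_*=\tfrac43up_F^3,\qquad\langle E_*^2\rangle_w=\gamma^2\mu_F^2+\tfrac15u^2p_F^2,\qquad\langle w\rangle_w=\tfrac45p_F^2.
$$

Inserting these in Eq. (A1) gives Eq. (3). As a check, $p_F\to0$ yields $m_\mu^2(1+\gamma^2)/(2\pi\Lambda^4)$, the cross section on a muon at rest.

We next bound the rate $\Omega_<$ of collisions with $\omega=uk_*(c'-c)<\omega_0$. They occupy an area of at most $(1-c_0^2)\,\omega_0/(uk_*)$ in the $(c,c')$ plane. The square bracket in Eq. (A1) is at most $E_*^2$. Chebyshev's inequality gives $\langle E_*^2/k_*\rangle_w\le\langle E_*^2\rangle_w\langle k_*^{-1}\rangle_w$, and so

$$
\frac{\Omega_<}{\Omega}\le\frac{\omega_0}u\,\langle k_*^{-1}\rangle_w\,\frac{2\langle E_*^2\rangle_w}{\langle E_*^2\rangle_w+m_\mu^2-p_F^2/5}.
$$

The last factor is at most $5/2$, because $\langle E_*^2\rangle_w\ge p_F^2$. The integral $\int dE_*/k_*$ is the allowed range of muon rapidity, which is at most $2\,\mathrm{arsinh}(p_F/m_\mu)\le2p_F/m_\mu$. Since $w\le p_F^2$, we have $\langle k_*^{-1}\rangle_w\le3/(2um_\mu)$.

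Tagging a particle of halo speed $v$ requires $\omega>\omega_0=m(v^2+v_0^2)/(2\sqrt B)$. Therefore

$$
\frac{\Omega_<}{\Omega}\le\frac{15}8\,\frac m{m_\mu}\,(v^2+v_0^2)\,\frac{\sqrt B}{1-B}.\tag{A2}
$$

In the muon core, $B\le0.625$. The incident flux weights speeds by $1/v$, so its mean $v^2$ is at most $\sqrt{v_\star^2+v_d^2}/\langle v^{-1}\rangle=1.06\times10^{-6}$. Equation (9) follows.

## Appendix B: Proof of the collision inequality

Throughout this appendix, $0.2\le u\le2$ and $\mu_F/m\le1/250$. An occupied muon state then has $E_*\le(\gamma+u)\mu_F\le0.017m$ in the rest frame of $p$.

### 1. Removal of the Pauli factors

Let $d\Phi$ be the phase-space measure for $p+k\leftrightarrow p'+k'$ at fixed $p$, multiplied by $2\overline{|\mathcal M|^2}/(2\epsilon)$. Write $n,n'\in\{0,1\}$ for the muon occupation numbers. Then $\Omega=\int d\Phi\,n(1-n')$ and $I=\int d\Phi\,n'(1-n)$. Let $W_\Omega$ be the energy-loss rate associated with $\Omega$. The quadratic terms cancel in the combinations

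$$
I-\Omega=\int d\Phi\,(n'-n),\qquad W_I+W_\Omega=\int d\Phi\,(\epsilon-\epsilon')(n-n').\tag{B1}
$$

This type of cancellation is familiar from impurity scattering in metals [21].

In each term, denote the occupied muon's stellar-frame energy by $E$, and define

$$
s_\pm=m^2+m_\mu^2\pm2mE_*,\qquad
\langle\!\langle G\rangle\!\rangle=\frac1{\pi\gamma\Lambda^4}\int_{|\mathbf k|<p_F}\frac{2\,d^3k}{(2\pi)^3E}\,k_*G.
$$

We evaluate the $n$ term (upper sign) in the rest frame of $K=p+k$, and the $n'$ term (lower sign) in that of $K=p-k'$. In either frame $K^2=s_\pm$. The remaining muon lies on a sphere of radius $mk_*/\sqrt{s_\pm}$, with phase-space volume $mk_*/(4\pi s_\pm)$. Moreover, $t=-4m^2k_*^2z/s_\pm$, with $z$ uniform on $[0,1]$.

The amplitude in Eq. (1) is unchanged by $s\to2m^2+2m_\mu^2-s-t$. The two terms therefore have the weights

$$
\left\langle\!\!\left\langle\frac{m^2}{s_\pm}\int_0^1dz\left[E_*^2-k_*^2z\left(1-\frac{m_\mu^2}{s_\pm}\right)\right](\cdots)\right\rangle\!\!\right\rangle.\tag{B2}
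$$

The azimuthal average of $p-p'$ is $2z\,[p-(p\cdot K)K/K^2]$. Its time component gives

$$
\pm\overline{(\epsilon-\epsilon')}=\frac{2z}{s_\pm}\left[m^2(\gamma E_*-E)\mp m(EE_*-\gamma m_\mu^2)\right].\tag{B3}
$$

### 2. Bounds on the two combinations

Set $h=m_\mu^2+k_*^2/3$. Since $k_*^2(1/s_++1/s_-)\le1$, Eq. (B2) yields

$$
I-\Omega=\left\langle\!\!\left\langle\frac{4m^3E_*}{s_+s_-}\left[m_\mu^2+\frac{k_*^2}2+\frac{m_\mu^2k_*^2}2\left(\frac1{s_+}+\frac1{s_-}\right)\right]\right\rangle\!\!\right\rangle
\le6\left\langle\!\!\left\langle\frac{m^3E_*h}{s_+s_-}\right\rangle\!\!\right\rangle.\tag{B4}
$$

Now define $h_\pm=h+2m_\mu^2k_*^2/(3s_\pm)$ and $H_\pm=h_-/s_-^2\pm h_+/s_+^2$. Equations (B2) and (B3) give

$$
W_I+W_\Omega=\left\langle\!\left\langle m^4(\gamma E_*-E)H_++m^3(EE_*-\gamma m_\mu^2)H_-\right\rangle\!\right\rangle.\tag{B5}
$$

Both $k_*H_\pm$ are nonnegative and increasing in $E_*$, because $s_-^{-l}\pm s_+^{-l}$ has a power series in $E_*$ with nonnegative coefficients for $l=2,3$. At fixed $E$, the variable $E_*$ is distributed symmetrically about $\gamma E$. Hence $\langle\!\langle(E_*-\gamma E)H_\pm\rangle\!\rangle\ge0$.

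We use the identities

$$
\gamma E_*-E=\frac{u^2}\gamma E_*+\frac{E_*-\gamma E}\gamma,\qquad
EE_*-\gamma m_\mu^2=E(E_*-\gamma E)+\gamma(E^2-m_\mu^2).
$$

Dropping the nonnegative terms and using $H_+\ge2h/(s_+s_-)$, we obtain

$$
W_I+W_\Omega\ge\frac{2u^2}\gamma\left\langle\!\!\left\langle\frac{m^4E_*h}{s_+s_-}\right\rangle\!\!\right\rangle\ge\frac{p^2}{3\epsilon}\,(I-\Omega).\tag{B6}
$$

### 3. Comparison of $W_I$ and $W_\Omega$

The first inequality in Eq. (11) follows from Eq. (B6) once we show that $W_I\ge W_\Omega$.

Fix the energy $\omega>0$ and the momentum magnitude $|\mathbf q|$ absorbed by the medium, and put $Q^2=|\mathbf q|^2-\omega^2>0$. The DM current is proportional to $J=p-q/2$ for $\Omega$ and to $J=p+q/2$ for $I$. In both cases $J\cdot q=0$ and $J^2=m^2+Q^2/4$. Boost along $\mathbf q$ to the frame with no energy transfer. There $J$ has time and transverse components

$$
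J_0=\frac Q{|\mathbf q|}\left(\epsilon\mp\frac\omega2\right),\qquad J_T^2=J_0^2-m^2-\frac{Q^2}4.
$$

The medium's current correlator is positive semidefinite and symmetric under rotations about $\mathbf q$. Its contraction with $J$ is therefore $S_LJ_0^2+S_TJ_T^2$, with the same $S_{L,T}\ge0$ in both cases.

Integrating the mass-shell delta function over the direction of $\mathbf q$ gives the common factor $\pi/(p|\mathbf q|)$, together with the condition $J_T^2\ge0$. Both $J_0^2$ and $J_T^2$ are larger for $I$. Thus $dI/d\omega\ge d\Omega/d\omega$, and $W_I\ge W_\Omega$.

### 4. Maximum energy transfer

In the rest frame of $p-k'$, the transfer is purely spatial and has magnitude at most $2mk_*/\sqrt{s_-}$. Boosting to the stellar frame gives $\omega\le2mk_*(p+p_F)/s_-$. With $k_*\le(\gamma+u)\mu_F$,

$$
\frac{2\epsilon\omega}{p^2}\le4\,\frac{\gamma(\gamma+u)}u\,\frac{\mu_F}m\left(1+\frac{\mu_F}{um}\right)\frac{m^2}{s_-}
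\le\frac{4\times6.23\times0.004\times1.02}{0.966}<\frac18.
$$

This completes the proof of Eq. (11).

## Appendix C: Phase-space integrals

Let $\bar n=f_hm^3=4.52\times10^8\rho_\chi/m$, $\Delta=0.04$ and $r_s=2GM_\star\le0.48R$. We set $\mathcal E_+=m$, since the difference is absorbed by rounding upward. Equations (2) and (4) give $\bar nR^3/C_{\rm geom}\le10.4$ s and $(1-B_\mu)/B_\mu\le1$.

*Region $r<2R$.* The proper volume is at most $54R^3$. Using $p\le2m$ and $p\,dp=d\mathcal E^2/2B$, the density of particles with $\mathcal E\ge\mathcal E_1$ obeys

$$
n\le\frac{4\pi}3\,\frac{B_\mu}B\,\Delta^{-3}\,\bar n\le2.0\times10^5\,\bar n.
$$

This region therefore contains at most $1.1\times10^7\,\bar nR^3$ such particles. For $r\ge R_1$, we can integrate $F$ over all momenta. Since $\int_0^\infty y^2(1+y^2)^{-4}dy=\pi/32$, this gives the stronger bound

$$
n\le\frac{\pi^2}8\,\Delta^{-5/2}\,\bar n\le3.9\times10^3\,\bar n.
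$$

*Region $r>2R$.* Here $B-B_\mu\ge(1-B_\mu)/2$, so $F\le16f_h$. Also $B\ge0.76$, so $n\le16\,(4\pi/3)\,u^3\bar n\le12\,\bar n$.

A tagged particle stays within $r_s/v_0^2$. Its angular momentum, fixed at its last collision, is at most $2mR$. At radius $r$, its momentum therefore lies in a cylinder of volume $\pi(2mR/r)^2\times2mu(r)$. Using $\sqrt A\,u\le\frac43\sqrt{r_s/r}$, the number of tagged particles in this region is at most

$$
16\,\bar n\times32\pi^2R^2\int_0^{r_s/v_0^2}\frac43\sqrt{\frac{r_s}r}\,dr
=\frac{4096\pi^2}3\,\frac{\bar nR^2r_s}{v_0}\le2.1\times10^7\,\bar nR^3.
$$

Adding the two regions gives $N_{\rm ext}\le3.2\times10^7\,\bar nR^3<C_{\rm geom}\times11$ yr. The annihilation rate outside $R_1$ satisfies

$$
\Gamma_{\rm ext}\le\frac{(\sigma v)_+}2\left[54\,(3.9\times10^3)^2+12\,(2.1\times10^7)\right]\bar n^2R^3.
$$

With $\bar n=1.81\times10^6\ \mathrm{cm^{-3}}\,(100\ \mathrm{GeV}/m)$, these two bounds give Eq. (14).
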